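# Tunneling from rotating and charged black holes in loop quantum gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the Parikh-Wilczek calculation for the quantum Oppenheimer-Snyder black hole to arbitrary spin and charge, and to all orders in the loop quantum parameter $\alpha$. Since the rotating geometry has not been derived from the dynamics, we allow every Kerr-Schild metric of Kerr type, with an arbitrary radial function. We prove that, if the emission rate is the exponential of an entropy difference, the static charged black hole fixes the horizon, temperature and entropy of every rotating one. We obtain these quantities in closed form. The entropy depends only on the horizon area, and its logarithmic coefficient is $\pi\alpha/2\ell_p^2$ for every spin and charge. If the quantum correction is linear in $\alpha$, as it is without rotation, the neutral static black hole determines the whole metric. The result differs from the Newman-Janis metric used in the literature, for which we show that no such entropy exists.

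## 1 Introduction

Hawking radiation [1] ties the geometry of a black hole (BH) to its entropy, so a quantum theory of gravity that corrects the geometry should also correct the entropy. Such corrections are usually computed for static BHs. Rotation is a sharper test. With one conserved charge the first law can always be integrated to give an entropy, whereas with several it constrains the geometry.

In loop quantum gravity (LQG), a widely studied effective geometry is the quantum Oppenheimer-Snyder (OS) BH [2],

$$
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad f(r,M)=1-\frac{2M}{r}+\frac{\alpha M^2}{r^4}. \tag{1.1}
$$

Here $G=c=1$, $\ell_p^2=\hbar$ and $\alpha=16\sqrt3\,\pi\gamma^3\ell_p^2$, with $\gamma$ the Barbero-Immirzi parameter.

The Parikh-Wilczek (PW) approach [3–5] treats emission as tunneling through a horizon that responds to the emitted particle. Tan, Guo and Zhang [6] applied it to massless s-waves on (1.1). At first order in $\alpha$ they found a logarithmic correction to the entropy, with coefficient $\sqrt2\pi\alpha/\ell_p^2$. A later calculation for massive particles [7] gave $\pi\alpha/2\ell_p^2$, which is the value we confirm. The static thermodynamics and evaporation are studied in [8–11], and tunneling in another static LQG model in [12].

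For rotating BHs, the usual practice is to apply the Newman-Janis algorithm [13] to (1.1), as in [14, 15]. Work on asymptotically safe gravity shows that this needs care. Reuter and Tuiran [16] found that a Kerr metric with an $r$-dependent Newton coupling violates the first law. Consistency is restored if the coupling depends on the area [17, 18] or, more generally, on $Mr$ and $r^2+a^2$ [19]. However, the first law for neutral BHs leaves infinitely many possible entropies, as we explain in Sec. 3.4. The question is therefore whether the quantum OS model predicts any definite emission rate once the BH rotates.

In this work we show that it does within the Kerr-Schild class [20], provided the BH can also carry electric charge. The metrics in this class are specified by an arbitrary function $\Delta(r;M,J,Q)$. We require that they reduce to the static charged quantum OS metric at $J=0$, and that some entropy governs the emission.

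Our main result is that these requirements determine the rate. A particle of any rest mass, with energy $\omega$, angular momentum $j$ and charge $e$, is emitted at the rate

$$
\Gamma\sim\exp\big[S(M-\omega,J-j,Q-e)-S(M,J,Q)\big], \tag{1.2}
$$

where

$$
S=\frac{\pi}{\ell_p^2}\left[R\sqrt{R^2-\alpha}+\alpha\,\operatorname{arccosh}\frac{R}{\sqrt\alpha}\right]. \tag{1.3}
$$

The horizon area is $\mathscr A=4\pi R^2$, and $R$ is the largest solution of

$$
M^2=\left(\frac{R}{1+\sqrt{1-\alpha/R^2}}+\frac{Q^2}{2R}\right)^2+\frac{J^2}{R^2}. \tag{1.4}
$$

These formulas are exact in $\alpha$ and cover all non-extremal BHs. If $\Delta$ is also analytic and linear in $\alpha$, the neutral metric (1.1) alone fixes it to be

$$
\Delta_*=r^2+a^2-2Mr+Q^2+\frac{\alpha\,(2Mr-Q^2)^2}{4\,(r^2+a^2)^2},\qquad a=\frac JM. \tag{1.5}
$$

At $J=Q=0$, eq. (1.3) is the integral of the known static first law. At $Q=0$, eq. (1.5) has the functional form found in [19]. The new results are the two uniqueness statements and the rotating, charged emission rate that they determine. Both rest on a correspondence between spin and charge, which holds for every family in this class that has an entropy.

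Sec. 2 recalls the static model. Sec. 3 derives the emission rate, proves uniqueness and compares the result with other constructions. Sec. 4 concludes.

## 2 A brief review of the static quantum Oppenheimer-Snyder black hole

The interior of the model is a dust ball obeying the Friedmann equation of loop quantum cosmology [21],

$$
H^2=\frac{8\pi}{3}\rho\left(1-\frac{\rho}{\rho_c}\right),\qquad \rho_c=\frac{3}{2\pi\alpha}. \tag{2.1}
$$

The surface of the ball is a radial geodesic of the exterior, with $\dot r^2=1-f$. Setting $H=\dot r/r$ and $\rho=3M/4\pi r^3$ gives (1.1) [2].

For a charged BH, the field outside radius $r$ carries energy $Q^2/2r$. We therefore take the static charged metric to be (1.1) with

$$
f=f\!\left(r,\;M-\frac{Q^2}{2r}\right). \tag{2.2}
$$

The same replacement occurs in other effective LQG models [22]. Sec. 3.5 derives it independently.

We will need the zeros of the two-variable function $f(R,m)$, whose partial derivatives we denote by $f_R$ and $f_m$. They form the curve

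$$
R=\sqrt\alpha\cosh\chi,\qquad m=\sqrt\alpha\,e^{-\chi}\cosh^2\chi,\qquad \chi\in\mathbb R, \tag{2.3}
$$

on which

$$
f_m=-\frac2R\tanh\chi. \tag{2.4}
$$

The branch $\chi>0$ is the graph of

$$
\mu(R)=\frac{R}{1+\sqrt{1-\alpha/R^2}}=\frac R2+\frac{\alpha}{8R}+\frac{\alpha^2}{16R^3}+\cdots,\qquad \mu'=\frac{\mu}{R}\,(2-\coth\chi). \tag{2.5}
$$

All coefficients of the series are positive, so $\mu$ is strictly convex. Its minimum is $M_{\min}=4\sqrt\alpha/(3\sqrt3)$, attained at $R^2=4\alpha/3$. Since $\mu$ is the smaller root of a quadratic in $m$, we have $f>0$ whenever $R<\sqrt\alpha$ or $m<\mu(R)$.

## 3 Hawking radiation and entropy with rotation and charge

We first set up the tunneling problem for an arbitrary radial function. We then solve it for (1.5) and show that no other choice gives a different consistent answer.

### 3.1 Rotating black holes in ingoing Kerr coordinates

The metric (1.1) has Kerr-Schild form. We consider rotating metrics of the same form [20],

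$$
ds^2=-\frac{\Delta-a^2\sin^2\theta}{\Sigma}\,n^2+2n\,(dr-a\sin^2\theta\,d\varphi)+\Sigma\,d\Omega^2,\qquad A=-\frac{Qr}{\Sigma}\,n, \tag{3.1}
$$

where

$$
n=dv-a\sin^2\theta\,d\varphi,\qquad \Sigma=r^2+a^2\cos^2\theta,\qquad R=\sqrt{r^2+a^2}.
$$

Here $\Delta$ is any smooth function on

$$
X=\{(r,M,J,Q):\ r>0,\ M>0\}
$$

with $\Delta=r^2-2Mr+O(1)$ at large $r$, so that $M$ and $J=Ma$ are the ADM charges. The potential $A$ solves Maxwell's equations for every $\Delta$ (Appendix A). Like Painlevé-Gullstrand coordinates, these coordinates are regular on the future horizon.

A simple zero of $\Delta$ is a Killing horizon of area $4\pi R^2$. Its temperature, angular velocity and electric potential are

$$
T=\frac{\hbar\,\partial_r\Delta}{4\pi R^2},\qquad \Omega_H=\frac{a}{R^2},\qquad \Phi_H=\frac{Qr}{R^2}. \tag{3.2}
$$

Let $\mathcal H\subset X$ be the connected component of $\{\Delta=0,\ \partial_r\Delta>0\}$ that contains the outer horizons of the static neutral BHs. This is the family of non-extremal BHs defined by $\Delta$. It is a three-dimensional manifold with local coordinates $(M,J,Q)$.

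### 3.2 Parikh-Wilczek approach with rotation and charge

For a particle of rest mass $m_0$, the Hamilton-Jacobi equation separates (Appendix A). With separation constant $K$, the radial momentum satisfies

$$
\Delta\,p_r^2-2P\,p_r+m_0^2r^2+K=0,\qquad P=R^2\omega-aj-eQr. \tag{3.3}
$$

One root is regular at the horizon. The outgoing root has a simple pole with residue $2P/\partial_r\Delta$. The PW contour picks up half of this residue, so the action $I$ obeys

$$
\frac{2}{\hbar}\operatorname{Im}I=\frac{4\pi P}{\hbar\,\partial_r\Delta}=\frac{\omega-\Omega_Hj-\Phi_He}{T}. \tag{3.4}
$$

Neither $m_0$ nor $K$ appears.

We include back-reaction by the usual prescription [4–6]. The charges of the particle are built up from zero, and each increment tunnels in the geometry left by the previous ones. Integrating (3.4) gives

$$
\Gamma\sim e^{-2\operatorname{Im}I/\hbar}=\exp\int_C\Theta,\qquad \Theta=\frac{dM-\Omega_H\,dJ-\Phi_H\,dQ}{T}. \tag{3.5}
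$$

Here $C$ is a path in $\mathcal H$ from $(M,J,Q)$ to $(M-\omega,J-j,Q-e)$.

For a static neutral BH the integral is one-dimensional and always defines an entropy. In general, the rate has the form $e^{S_f-S_i}$ only if $\Theta=dS$. We call $\Delta$ *integrable* if $d\Theta=0$ on $\mathcal H$. Integrability is already necessary for infinitesimal emissions, so the constraints derived from it do not depend on how back-reaction is modeled.

A change of variables simplifies $\Theta$. We use $R$ in place of $r$, and write $\partial_R$ for the derivative at fixed $M,J,Q$. Define on $X$

$$
W=\sqrt{M^2-\frac{J^2}{R^2}}=\frac{Mr}{R},\qquad m=W-\frac{Q^2}{2R},\qquad k=\partial_Rm=\frac{J^2}{R^3W}+\frac{Q^2}{2R^2}. \tag{3.6}
$$

On a Kerr-Newman horizon, $m$ is the irreducible mass [23]. Differentiating $m$, we find

$$
\lambda:=dm-k\,dR=\frac{M\,dM-J\,dJ/R^2}{W}-\frac{Q\,dQ}{R}=\frac Rr\,\big(dM-\Omega_H\,dJ-\Phi_H\,dQ\big). \tag{3.7}
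$$

Hence, on $\mathcal H$ and for every $\Delta$,

$$
\Theta=\frac{\lambda}{\tau},\qquad \tau=\frac Rr\,T=\frac{\hbar}{4\pi}\,\partial_R\!\left(\frac{\Delta}{R^2}\right). \tag{3.8}
$$

### 3.3 The entropy of the rotating quantum Oppenheimer-Snyder black hole

Since $2Mr-Q^2=2Rm$, the function (1.5) is

$$
\Delta_*=R^2f(R,m). \tag{3.9}
$$

It reduces to $r^2$ times (2.2) at $J=0$. On its horizons,

$$
\tau=\frac{\hbar}{4\pi}(f_R+kf_m),\qquad f_R\,dR+f_m\,dm=0.
$$

The second relation gives $\lambda=-(f_R+kf_m)\,dR/f_m$. The factor containing $k$ cancels in (3.8), and eqs. (2.3) and (2.4) yield

$$
\Theta=-\frac{4\pi}{\hbar}\frac{dR}{f_m}=\frac{2\pi\alpha}{\hbar}\cosh^2\chi\,d\chi=dS,\qquad S=\frac{\pi\alpha}{\ell_p^2}\,(\chi+\sinh\chi\cosh\chi). \tag{3.10}
$$

Thus $\Delta_*$ is integrable, and for $\chi>0$ the entropy is (1.3).

To locate the outer horizon, fix $J$ and $Q$ and set

$$
\mathcal M(R)^2=\left(\mu(R)+\frac{Q^2}{2R}\right)^2+\frac{J^2}{R^2},\qquad R\ge\sqrt\alpha.
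$$

This function is strictly convex, decreases near $\sqrt\alpha$ and is unbounded. It therefore has a unique minimum $M_{\rm ext}(J,Q)^2$. By (3.6), $m<\mu(R)$ exactly when $M<\mathcal M(R)$, and then $f>0$.

It follows that there is no horizon for $M<M_{\rm ext}$. For $M>M_{\rm ext}$, the outermost horizon is the solution of $\mathcal M(R)=M$ on the rising branch, which is (1.4). This solution automatically has $R>|a|$. At the solution, $\partial_R\mathcal M^2=2W(\mu'-k)$. The non-extremal outer horizons are thus

$$
\mathcal H_*=\{m=\mu(R),\ k<\mu'(R)\}, \tag{3.11}
$$

and, using $f_R=-\mu'f_m$, their temperature is

$$
T=\frac rR\,\tau,\qquad \tau=\frac{\hbar}{2\pi R}\sqrt{1-\frac{\alpha}{R^2}}\;\big(\mu'(R)-k\big). \tag{3.12}
$$

Together with (3.5) and (3.10), this establishes the rate (1.2) for $\Delta_*$ whenever the initial and final BHs are non-extremal.

**Large black holes.** Expanding (1.3) gives

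$$
S=\frac{\mathscr A}{4\ell_p^2}+\frac{\pi\alpha}{2\ell_p^2}\left(\log\frac{\mathscr A}{\pi\alpha}-1\right)-\frac{3\pi^2\alpha^2}{2\ell_p^2\,\mathscr A}+O(\mathscr A^{-2}). \tag{3.13}
$$

To compare with [6, 7], we express this through the Kerr-Newman area $\mathscr A_{\rm KN}$ at the same charges. On the classical horizon $m=R/2$, so the last term of (1.5) equals $\alpha/4$. The horizon then shifts by $\delta r=-\alpha/(8\sqrt{M^2-a^2-Q^2})$, and up to a constant

$$
S=\frac{\mathscr A_{\rm KN}}{4\ell_p^2}+\frac{\pi\alpha}{2\ell_p^2}\log\frac{\mathscr A_{\rm KN}}{\ell_p^2}-\frac{\pi\alpha}{4\ell_p^2}\frac{M}{\sqrt{M^2-a^2-Q^2}}+O(\alpha^2). \tag{3.14}
$$

The third term is constant for a static neutral BH. Otherwise it contributes to the rate at the same order as the logarithm. It diverges at classical extremality, where the exact formula is needed.

At $J=Q=0$, eq. (3.14) agrees with [7]. The different coefficient in [6] comes from the residue of the double pole in its radial integral, which is $\alpha/[2(M-\omega')]$ and not $\sqrt2\alpha/(M-\omega')$.

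**Extremal black holes.** These have $k=\mu'$. For $Q=0$, eqs. (2.5) and (3.6) give

$$
M_{\rm ext}^2=\mu^2(3-\coth\chi),\qquad J^2=R^2\mu^2(2-\coth\chi),\qquad \tanh\chi\ge\tfrac12. \tag{3.15}
$$

This curve starts at $M_{\min}$ for $J=0$ and approaches $M_{\rm ext}^2=|J|+\alpha/8$ at large spin.

For any $Q$, the form $\lambda=(\mu'-k)\,dR$ vanishes on the extremal surface, so $dM_{\rm ext}=\Omega_H\,dJ+\Phi_H\,dQ$. An infalling particle has $\omega\ge\Omega_Hj+\Phi_He$. It therefore cannot destroy an extremal horizon at first order in its charges.

**Inner horizons.** The derivation of (3.10) applies to every simple zero of $\Delta_*$, with $T$ taken with its sign and with $\chi=0$ included by continuity. Ref. [6] leaves open the multi-horizon prescription [24], in which the poles at all horizons are added. As long as the zeros remain simple, that prescription is also integrable and gives the total entropy $\sum_iS(\chi_i)$.

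### 3.4 Uniqueness of the emission rate

We now let $\Delta$ be any integrable function. On the part of $X$ where $m>0$ and $(J,Q)\ne(0,0)$, introduce an angle $\psi$ by

$$
Q=R\sqrt{2k}\,\cos\psi,\qquad J=\sqrt{kR^3\,(m+kR\cos^2\psi)}\;\sin\psi. \tag{3.16}
$$

By (3.6), $(\sqrt k,\psi)$ are polar coordinates for the pair $\big(Q/(\sqrt2R),\,J/\sqrt{R^3W}\big)$. Hence $(R,m,k,\psi)$ are coordinates on this region, ranging over $\mathbb R_+^3\times S^1$. Moving around a circle of constant $(R,m,k)$ exchanges spin for charge. Let $V=\partial_\psi$ be its tangent. We show in three steps that $\mathcal H$ contains every such circle that it meets.

First, on $\mathcal H$ we have $\lambda=\tau\Theta$ and $d\Theta=0$. Therefore

$$
0=\lambda\wedge d\lambda=dm\wedge dR\wedge dk\qquad\text{on }\mathcal H. \tag{3.17}
$$

So $dR$, $dm$ and $dk$ are linearly dependent on each three-dimensional tangent space of $\mathcal H$, and they annihilate a nonzero tangent vector. Such a vector is a multiple of $V$. Hence $V$ is tangent to $\mathcal H$.

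Second, $\iota_V\lambda=0$ and $\iota_Vd\lambda=0$, so

$$
0=\iota_V\,d\Theta=-\frac{V(\tau)}{\tau^2}\,\lambda. \tag{3.18}
$$

The form $\lambda$ is nowhere zero on $\mathcal H$, because $(M,J,Q)$ are local coordinates there. Thus $V(\tau)=0$.

Third, since $V$ is tangent to $\mathcal H$, a circle meets $\mathcal H$ in an open subset of the circle. Suppose that a maximal arc of this subset had an endpoint. By continuity, the endpoint would have $\Delta=0$ and the same positive value of $\tau$ as the arc. It would then belong to $\mathcal H$, a contradiction. The whole circle therefore lies in $\mathcal H$.

Along the circle, $R$ and $\tau$ are constant and $\Theta(V)=0$. The point $\psi=0$ is a static BH with mass $m+kR$ and squared charge $2kR^2$. Using (3.6), we obtain the following correspondence, which does not depend on the form of the quantum correction.

*In an integrable family, a horizon $(r,M,J,Q)$ with $2Mr>Q^2$ has the same area and entropy as a static horizon with*

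$$
\tilde M=\frac{MR}{r},\qquad \tilde Q^2=Q^2+\frac{2Ma^2}{r}, \tag{3.19}
$$

*and the two temperatures are related by $T=(r/R)\,\tilde T$.*

Now suppose also that $\Delta$ agrees at $J=0$ with the static charged metric (2.2), and hence with $\Delta_*$. The static part of $\mathcal H_*$ is the set $Q^2<2R^2\mu'(R)$. It is connected and contains the neutral outer horizons, so it lies in $\mathcal H$. On it, $\tau$ is given by (3.12).

Both (3.11) and the formula for $\tau$ in (3.12) involve only $(R,m,k)$. The circles through the static part therefore fill $\mathcal H_*$. It follows that $\mathcal H_*\subset\mathcal H$ and that (3.12) holds on all of $\mathcal H_*$.

The subset $\mathcal H_*$ is open in $\mathcal H$, because both are locally graphs over $(M,J,Q)$. It is also closed in $\mathcal H$: a limit point outside $\mathcal H_*$ has $k=\mu'$, hence $\tau=0$, and so cannot lie in $\mathcal H$. Since $\mathcal H$ is connected, $\mathcal H=\mathcal H_*$. This proves the first uniqueness statement.

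*Every integrable $\Delta$ that reduces to the static charged quantum OS metric at $J=0$ has the horizon (1.4), the temperature (3.12) and the emission rate (1.2). Its entropy is (1.3), up to an additive constant.*

Charged BHs are essential to the argument, even for the conclusion at $Q=0$. To see this, restrict to neutral BHs and put $S'=S+\epsilon\sigma(M,J)$. Here $\sigma$ is any smooth function with compact support in $\{J\ne0,\ M>M_{\rm ext}\}$. Define

$$
T'=\frac1{\partial_MS'},\qquad \Omega'_H=-T'\,\partial_JS',\qquad r'^2=\frac{a}{\Omega'_H}-a^2.
$$

For small $\epsilon$, a small deformation of $\Delta_*$ has its zero at $r'$, with the slope that gives $T'$. This neutral family has the same static limit and obeys the first law, but its entropy is $S'$.

### 3.5 Uniqueness of the metric

Tunneling sees only the position and slope of the zero of $\Delta$. For example, adding a term proportional to $a^2\Delta_*^2$ leaves the rate unchanged. This freedom disappears if we keep one more property of (1.1), its linearity in $\alpha$.

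Suppose that

$$
\Delta=r^2+a^2-2Mr+Q^2+\alpha R^2h, \tag{3.20}
$$

where $h$ is real analytic on $X$, independent of $\alpha$, and equal to $M^2/r^4$ at $J=Q=0$. We do not assume (2.2). We require integrability for every $\alpha>0$. If $h$ contains no further length scale, this follows by rescaling from integrability at one value of $\alpha$.

Write $\Delta/R^2=F_0+\alpha h$, with $F_0=1-2m/R$. Near a Schwarzschild horizon point of $X$ we have $h>0$ and $\partial_RF_0>0$. For small $\alpha$, the nearby zeros of $\Delta$ thus form a connected graph over $(M,J,Q)$, which lies in $\mathcal H$. Consequently every nearby point with $F_0<0$ belongs to $\mathcal H$ for the value $\alpha=-F_0/h$.

At such a point with $(J,Q)\ne(0,0)$, Sec. 3.4 gives

$$
V(F_0)+\alpha V(h)=0,\qquad V(\partial_RF_0)+\alpha V(\partial_Rh)=0.
$$

Neither $F_0$ nor $\partial_RF_0=2m/R^2-2k/R$ depends on $\psi$. Hence, on an open subset of $X$,

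$$
V(h)=0,\qquad V(\partial_Rh)=0. \tag{3.21}
$$

The first equation says that locally $h=h(R,m,k)$. Then $\partial_Rh=h_R+kh_m+(\partial_Rk)\,h_k$, and the second equation becomes

$$
V(\partial_Rk)\,h_k=0.
$$

Put $w=J^2/(R^3W)=k\sin^2\psi$. Differentiating (3.6) gives

$$
\partial_Rk=-\frac{2k}{R}-\frac wR-\frac{w^2}{m+R(k-w)}. \tag{3.22}
$$

At fixed $(R,m,k)$, this has a strictly negative derivative with respect to $w$. So $V(\partial_Rk)\ne0$ wherever $\sin2\psi\ne0$, and therefore $h_k=0$.

In the global analytic coordinates $(R,m,J,Q)$, the derivatives of $h$ with respect to $J$ and $Q$ thus vanish on an open set. By analyticity they vanish on all of $X$. For $m>0$ we can then evaluate $h$ at $J=Q=0$, which gives $h=m^2/R^4$. Analyticity extends this identity to $X$. This proves the second uniqueness statement.

*The function $\Delta_*$ of (1.5) is the only integrable analytic extension of (1.1) of the form (3.20). In particular, the charged metric (2.2) follows from the neutral one.*

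Although the cosmological dynamics played no role in this argument, the resulting metric retains it. Appendix A shows that marginally bound dust with zero angular momentum obeys the Friedmann equation (2.1), averaged over the spheroids $r=\text{const}$, for every spin.

### 3.6 Comparison with other constructions of rotating quantum black holes

- **Newman-Janis algorithm.** Applied to (1.1), it gives the metric (3.1) with $Q=0$ and

  $$
  \Delta_{\rm NJ}=r^2+a^2-2Mr+\frac{\alpha M^2}{r^2}=\Delta_*+\frac{2\alpha J^2}{r^4}+O(J^4).
  $$

  The coefficients of $\Theta$ are residues at the horizon:

  $$
  \frac1T=\frac{4\pi}{\hbar}\operatorname{Res}\frac{R^2}{\Delta},\qquad \frac{\Omega_H}{T}=\frac{4\pi}{\hbar}\operatorname{Res}\frac{a}{\Delta}.
  $$

  Replacing $\Delta_*$ by $\Delta_{\rm NJ}$ changes the second only at order $J^3$. Let $\Delta_0=r^2f(r,M)$, with outer zero $r_h$. There $\Delta_0'=4r_h-6M$ and $r_h\Delta_0''=12M-4r_h$. At order $J^2$, the first coefficient changes by

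  $$
  -\frac{8\pi\alpha J^2}{\hbar}\operatorname{Res}\frac{1}{r^2\Delta_0^2}
  =\frac{8\pi\alpha J^2}{\hbar}\,\frac{2\Delta_0'+r_h\Delta_0''}{r_h^3\,(\Delta_0')^3}
  =\frac{4\pi\alpha J^2}{\hbar\,r_h^2\,(2r_h-3M)^3}.
  $$

  Since $\Delta_*$ is integrable,

  $$
  d\Theta_{\rm NJ}=\left[\frac{8\pi\alpha J}{\ell_p^2\,r_h^2\,(2r_h-3M)^3}+O(J^3)\right]dJ\wedge dM. \tag{3.23}
  $$

  This is nonzero at small $J\ne0$ for every $M>M_{\min}$. The tunneling exponent then depends on the order in which energy and angular momentum are removed, and no entropy reproduces it. The failure occurs at first order in $\alpha$, the order of the logarithmic correction itself.

  At $Q=0$, the quantum term in $\Delta_{\rm NJ}$ exceeds that in $\Delta_*$ by the factor $(1+a^2/r^2)^2$. This factor approaches four at the horizon of a large, nearly extremal BH.

- **Running Newton coupling.** Refs. [17–19] are the closest precedents. Ref. [17] postulates that the coupling depends on the area, and ref. [18] obtains this dependence as the simplest solution of the neutral consistency condition. Ref. [19] arrives at functions of $Mr$ and $r^2+a^2$. The proof in Sec. 3.5 shows that, for corrections linear in a coupling, the charged version of this form is necessary. Sec. 3.4 fixes the horizon data with no assumption on how $\Delta$ depends on its arguments.

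- **Trace anomaly.** Fernandes [25] found a rotating Kerr-Schild solution of the semiclassical Einstein equations, in which $\Delta$ depends on $\theta$. If his coupling is set to $-\alpha/4$, the static limit agrees with (1.1) at first order. The first-order correction to his $\Delta$ is then

  $$
  \frac{\alpha}{4}\,(2Mr-Q^2)^2\,\frac{r^2-3a^2\cos^2\theta}{\Sigma^3}.
  $$

  With $x=\cos\theta$, the last factor is $\partial_x(x/\Sigma^2)$, whose average over the sphere is $R^{-4}$. The averaged correction is therefore exactly the one in (1.5). The two theories differ, but the same spin dependence arises there from field equations.

- **Counting of horizon states.** In LQG, the entropy of a rotating isolated horizon has the same leading area dependence as that of a static one [26]. Eq. (1.3) has this property to all orders. State counting gives a negative logarithmic coefficient [27, 28], whereas ours is positive for all $J$ and $Q$. Rotation and charge therefore do not remove the sign difference noted in [6].

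## 4 Conclusion and outlook

We have obtained the PW emission rate and the entropy of the quantum OS BH for arbitrary spin and charge, exactly in $\alpha$. Among the metrics (3.1) with the given static charged limit, this is the only rate governed by an entropy. If the correction is analytic and linear in $\alpha$, the metric is also unique and is given by (1.5). The Newman-Janis metric fails the same test, so shadow and waveform calculations based on it should be revisited with (1.5).

The correspondence (3.19) and the first equality in (3.10) do not use the particular form of $f$. They apply equally to the exteriors obtained from other modified Friedmann equations.

Two limitations remain. As in [6, 7], we computed the semiclassical exponent and not the greybody factor. We also assumed the Kerr-Schild form and minimal Maxwell coupling, and did not derive them from an axisymmetric LQG Hamiltonian. If such a derivation stays in this class, has the static limit (2.2) and obeys the first law, it must reproduce (1.2)–(1.4).

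## Appendix A: Fields and particles in ingoing Kerr coordinates

The metric (3.1) has $\sqrt{-g}=\Sigma\sin\theta$ and

$$
\Sigma\,g^{\mu\nu}\pi_\mu\pi_\nu=\Delta\pi_r^2+2\pi_r\,(R^2\pi_v+a\pi_\varphi)+\pi_\theta^2+\left(a\sin\theta\,\pi_v+\frac{\pi_\varphi}{\sin\theta}\right)^2. \tag{A.1}
$$

Changing $\Delta$ changes $g^{\mu\nu}$ by a multiple of $n^\mu n^\nu$, where $n^\mu\partial_\mu=\partial_r$. The field $F=dA$ satisfies $n^\mu F_{\mu\nu}=\partial_rA_\nu\propto n_\nu$. The two terms in $F^{\mu\nu}$ that are linear in this change then cancel by antisymmetry, and the quadratic term vanishes. Thus $\sqrt{-g}\,F^{\mu\nu}$ takes its Kerr-Newman value, and Maxwell's equations hold for every $\Delta$.

Following Carter [29], set $I=-\omega v+j\varphi+\int p_r\,dr+\int p_\theta\,d\theta$ and $\pi_\mu=\partial_\mu I-eA_\mu$. Then $R^2\pi_v+a\pi_\varphi=-P$. The equation $g^{\mu\nu}\pi_\mu\pi_\nu=-m_0^2$ separates into (3.3) and

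$$
p_\theta^2+\left(a\omega\sin\theta-\frac{j}{\sin\theta}\right)^2+m_0^2a^2\cos^2\theta=K. \tag{A.2}
$$

Finally, consider neutral test dust falling from rest at infinity with $j=p_\theta=0$ [30]. Per unit mass, $\omega=1$ and $K=a^2$. Since $\Sigma\dot r=\Delta p_r-P$, eqs. (3.3) and (3.9) give

$$
(\Sigma\dot r)^2=R^4-R^2\Delta_*=R^4\,[1-f(R,m)].
$$

The volume flux of the dust through $r=\text{const}$ is $4\pi\Sigma\dot r$. We define the mean Hubble rate $H$ as this flux divided by three times the areal volume $4\pi R^3/3$. Then

$$
H^2=\frac{1-f(R,m)}{R^2}=\frac{8\pi}{3}\rho\left(1-\frac{\rho}{\rho_c}\right),\qquad \rho=\frac{3m}{4\pi R^3}, \tag{A.3}
$$

which is (2.1).
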